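\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\renewcommand{\d}{{\rm d}}
\newcommand{\act}{\curvearrowright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{A short proof of the Osin--Oyakawa dichotomy\\ for group actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

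\begin{abstract}
Osin and Oyakawa proved that the problem of classifying the general type actions of a countable group on Gromov hyperbolic spaces is either smooth or $K_\sigma$ complete, and that every complexity allowed by this dichotomy occurs. We give a short elementary proof of their theorem. It treats cobounded and non-cobounded actions together, and needs neither quasi-morphisms nor the theory of isotropic actions. All the smooth cases are realized by one family of groups, made of locally constant functions with values in a group of tree automorphisms.
\end{abstract}

\section{Introduction}

The number of essentially different ways in which a group can act on hyperbolic spaces varies greatly from one group to another. Abbott, Balasubramanya and Osin \cite{ABO} showed that a non-abelian free group has continuum many inequivalent non-elementary cobounded actions, while certain groups of tree automorphisms have just one. This leads to the following question.

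\begin{prob}\label{prob}
For a countable group $G$, how complicated is the equivalence of $G$-actions on hyperbolic spaces?
\end{prob}

Throughout, groups are countable, hyperbolic spaces are geodesic, and actions are isometric. We consider the following class of actions.

\begin{defn}
Two loxodromic isometries of a hyperbolic space $S$ are \emph{independent} if they have no common fixed point in $\partial S$. An action $G\act S$ is of \emph{general type} if $G$ contains two independent loxodromic elements. Groups having such an action are called \emph{weakly hyperbolic}.
\end{defn}

For these actions, Osin and Oyakawa \cite{OO} solved Problem \ref{prob} completely. Either the projective class of the translation length function is a complete invariant, or the equivalence relation is complete among $K_\sigma$ relations. Their proof divides groups into isotropic and anisotropic ones. It goes through an equivalence of eight conditions on an action, which rests on the dynamics on pairs of boundary points and on the quasi-morphisms of Bestvina and Fujiwara \cite{BF}.

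Our purpose is to prove the same theorem without this machinery. There are three simplifications.

\begin{itemize}
\item {\bf The dividing line.} We ask only whether any two loxodromic axes have translates with arbitrarily long overlaps, \emph{disregarding orientation}. If they always do, translation lengths classify the actions. If the axes of $a$ and $b$ do not, a pigeonhole argument with three points shows that the elements $a^nb^n$, for a sparse set of $n$, give infinitely many independent directions. This replaces the quasi-morphisms and the boundary dynamics.

\item {\bf The compression.} One coning operation both makes the action cobounded and compresses these directions by prescribed factors. The distance estimate is a telescoping sum of Gromov products. There is no need to carry inequivalent loxodromic elements over to a Cayley graph first, or to use Olshanskii's lemma on polygons.

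\item {\bf The examples.} For each non-empty closed subset $Z$ of the Cantor set, we exhibit a group whose general type actions are parametrized by $Z$. This settles all the smooth cases together. In \cite{OO}, the case of continuum many classes uses $SL_2$ over a transcendental field and the main theorem of \cite{BF}.
\end{itemize}

The overall plan, namely translation lengths in one case and compression by powers of $2$ in the other, is that of \cite{OO}. Earlier compressions of this kind appear in \cite{Kap,ABO}. Coning off geodesics that stay far from an orbit is Sisto's idea \cite[Appendix]{BFGS}. Our overlap relation is an unoriented form of the Bestvina--Fujiwara equivalence, and words with rapidly growing exponents are also used in \cite[Proposition 2]{BF}. Other sources are indicated where they enter.

Besides textbook hyperbolic geometry, we quote Bowditch's hyperbolicity criterion, the hyperbolicity of injective hulls (to check that a set is Borel), and three general theorems on Borel equivalence relations. All of these are inputs to \cite{OO} as well. No result of \cite{OO} is used in our proofs.

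\section{Background and main results}

\paragraph{2.1. Spaces of actions.}
We follow the formalization in \cite{OO}. A \emph{pseudo-length} on $G$ is a function $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le \ell(g)+\ell(h)$. Write $\ell'\preccurlyeq\ell$ if $\ell'\le C\ell+C$ for some $C$, and $\ell'\sim\ell$ if also $\ell\preccurlyeq\ell'$. The \emph{translation length} is
$$
\tau_\ell(g)=\lim_{n\to\infty}\ell(g^n)/n .
$$
Clearly $\tau_\ell\le \ell$, and $\ell'\preccurlyeq \ell$ implies $\tau_{\ell'}\le C\tau_\ell$ for some $C$.

An action $G\act S$ with a base point $o$ gives the pseudo-length $g\mapsto \d_S(o,go)$. Let $HypPL_{gt}(G)\subseteq \RR^G$ be the set of pseudo-lengths that come from general type actions on hyperbolic spaces. Let $Hyp_{gt}(G)\subseteq 2^G$ be the set of generating sets $X$ such that $Cay(G,X)$ is hyperbolic and the action of $G$ on it is of general type. We compare generating sets through their word lengths $|\cdot|_X$. Thus $X\preccurlyeq Y$ means $|\cdot|_X\preccurlyeq|\cdot|_Y$, or equivalently $\sup_{y\in Y}|y|_X<\infty$. Both spaces are Borel in the product topologies (Lemma \ref{Lem:Borel}).

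\paragraph{2.2. Borel complexity.}
Let $E$ and $F$ be equivalence relations on standard Borel spaces. Then $E$ is \emph{Borel reducible} to $F$ if $xEy\Leftrightarrow f(x)Ff(y)$ for some Borel map $f$. They are \emph{Borel bi-reducible} if each reduces to the other. We write $=_n$, $=_\NN$, $=_\RR$ for equality on an $n$-element set, on $\NN=\{1,2,\ldots\}$, and on $\RR$. A relation is \emph{smooth} if it reduces to equality on a Polish space. It is \emph{classifiable by countable structures} if it reduces to isomorphism of countable structures in a countable signature.

On the compact space $\Pi=\prod_{i\in\NN}\{1,\ldots,i\}$ consider the quasi-order
$$
r\,Q_{K_\sigma}\,s\quad\Longleftrightarrow\quad \sup_i\,\big(r(i)-s(i)\big)<\infty ,
$$
and let $E_{K_\sigma}$ be the associated equivalence relation.

\begin{thm}\label{Thm:DST}
\begin{enumerate}
\item[(a)] {\rm (Silver; see \cite[Theorem 35.20]{Kec}.)} A smooth equivalence relation on a non-empty standard Borel space has $n\in\NN$, $\aleph_0$, or $2^{\aleph_0}$ classes. It is accordingly Borel bi-reducible with $=_n$, $=_\NN$, or $=_\RR$.
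\item[(b)] {\rm (Rosendal \cite{Ros}.)} An equivalence relation on a Polish space that is a countable union of compact sets is Borel reducible to $E_{K_\sigma}$.
\item[(c)] {\rm (Kechris--Louveau \cite[Theorem 4.2]{KL}, together with (b).)} $E_{K_\sigma}$ is not Borel reducible to the orbit relation of a Borel action of a Polish group. In particular, it is not classifiable by countable structures.
\end{enumerate}
\end{thm}

Here is the theorem to be proved. It is the main theorem of \cite{OO} in its strong form (Theorems 2.9 and 7.13 there).

\begin{thm}[Osin--Oyakawa]\label{Thm:main}
Let $G$ be a countable weakly hyperbolic group. The relations $\sim$ on $Hyp_{gt}(G)$ and on $HypPL_{gt}(G)$ are Borel bi-reducible with each other and with one of
$$
=_1,\quad =_2,\quad \ldots,\quad =_\NN,\quad =_\RR,\quad E_{K_\sigma}.
$$
Hence either both are smooth or neither is classifiable by countable structures. Every relation in the list occurs for some $G$.
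\end{thm}

\paragraph{2.3. Overlapping elements.}
Given an action of $G$ on a hyperbolic space with base point $o$, we call $B\subseteq G$ \emph{bounded} if $Bo$ is bounded.

\begin{defn}
Loxodromic elements $g,h\in G$ \emph{overlap} if there is a bounded set $B$ such that $g^m\in Bh^nB$ for infinitely many pairs $(m,n)\in\ZZ^2$. A weakly hyperbolic group has the \emph{overlap property} if, in each of its general type actions, any two loxodromic elements overlap.
\end{defn}

Inverting or conjugating one of the two elements does not affect whether they overlap. The geometric content of Theorem \ref{Thm:main} is the following.

\begin{thm}\label{Thm:Dich}
Let $G$ be a countable weakly hyperbolic group.
\begin{enumerate}
\item[(a)] If $G$ has the overlap property, then for all $\ell,\ell'\in HypPL_{gt}(G)$,
$$
\ell'\preccurlyeq\ell\quad\Longleftrightarrow\quad \ell'\sim\ell\quad\Longleftrightarrow\quad \tau_{\ell'}=c\,\tau_\ell\ \text{ for some } c>0 .
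$$
Moreover, each $\ell\in HypPL_{gt}(G)$ is equivalent to $|\cdot|_X$ for some $X\in Hyp_{gt}(G)$.
\item[(b)] Otherwise, there is a Borel map $r\mapsto X_r$ from $\Pi$ to $Hyp_{gt}(G)$ such that $X_r\preccurlyeq X_s$ if and only if $r\,Q_{K_\sigma}\,s$.
\end{enumerate}
\end{thm}

A comparison with \cite[Corollaries 2.15 and 2.17]{OO} shows, after the fact, that the groups with the overlap property are exactly the isotropic ones. We do not use this, and we do not reprove the other results of \cite{OO} on isotropy or on $SL_2$.

\paragraph{2.4. Examples.}
The second alternative is easy to realize.

\begin{ex}\label{Ex:F2}
Let the free group on $a,b$ act on its Cayley tree. A bounded set $B$ is finite, so abelianizing the relation $a^m\in Bb^nB$ bounds $|m|$ and $|n|$. Thus $a$ and $b$ do not overlap.
\end{ex}

For the first alternative, let $T$ be the trivalent tree with a cyclic order chosen on the three edges at each vertex. At each vertex, an automorphism of $T$ either respects or reverses the orders. Let $I$ be the group of automorphisms that reverse them at only finitely many vertices. This is one of the groups studied by Le Boudec \cite{LB}.

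\begin{thm}\label{Thm:Ex}
Let $Z$ be a non-empty closed subset of $2^\NN$, and let $G$ be the group of locally constant functions $Z\to I$ under pointwise multiplication. Then $G$ is a countable weakly hyperbolic group with the overlap property, and $\sim$ has exactly $|Z|$ classes on $HypPL_{gt}(G)$.
\end{thm}

\paragraph{2.5. Structure of the paper.}
Sections \ref{Sec:Lox} and \ref{Sec:Comp} prove part (b) of Theorem \ref{Thm:Dich}. Section \ref{Sec:Over} proves part (a) and Theorem \ref{Thm:Ex}. Theorem \ref{Thm:main} is deduced in Section \ref{Sec:Main}.

\section{Loxodromic elements that do not overlap}\label{Sec:Lox}

\paragraph{3.1. Preliminaries.}
Let $G$ act on a hyperbolic space $(S,\d)$ with base point $o$. A \emph{segment} is a geodesic segment, and $Y^{+\sigma}$ is the union of the closed $\sigma$-balls centered at points of $Y$. The Gromov product is $(x,y)_z=\frac12(\d(x,z)+\d(y,z)-\d(x,y))$. For $g,h\in G$ we write
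$$
|g|=\d(o,go),\qquad (g,h)=(go,ho)_o,\qquad \tau(g)=\lim_{n\to\infty}|g^n|/n .
$$
Thus $g$ is loxodromic exactly when $\tau(g)>0$. Fix $\delta\in\NN$ such that the following hold.
\begin{enumerate}
\item[({\bf H}$_1$)] For any segments $[z,x]$, $[z,y]$ and any $t\le (x,y)_z$, their points at distance $t$ from $z$ are at most $\delta$ apart.
\item[({\bf H}$_2$)] $(x,z)_u\ge\min\{(x,y)_u,(y,z)_u\}-\delta$ for all $x,y,z,u\in S$.
\end{enumerate}
By ({\bf H}$_1$), a side of a geodesic triangle (respectively, quadrilateral) lies within $\delta$ (respectively, $2\delta$) of the other sides, and $(x,y)_z\le \d(z,[x,y])\le (x,y)_z+\delta$.

We use four standard facts. For the first, see \cite[Theorem III.H.1.7]{BH}; for the others, see \cite[Section 8]{Gro} or \cite[Chapters 6 and 7]{DSU}.
\begin{enumerate}
\item[({\bf F}$_1$)] (Morse lemma.) For each $\lambda\ge1$ there is $M$ with the following property. If $|i-j|\le \d(x_i,x_j)\le\lambda|i-j|$ for all $0\le i,j\le n$, then $\{x_0,\ldots,x_n\}$ is at Hausdorff distance at most $M$ from every segment $[x_0,x_n]$.
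\item[({\bf F}$_2$)] A loxodromic element $g$ fixes exactly two points of $\partial S$, namely $g^\pm=\lim_{n\to\infty} g^{\pm n}x$ for any $x\in S$. Hence commuting loxodromic elements have the same fixed points. For loxodromic $g$ and $h$, we have $g^+\ne h^+$ if and only if $\sup_{m,n\ge0}(g^m,h^n)<\infty$.
\item[({\bf F}$_3$)] In a general type action, each loxodromic element is independent of one of its conjugates, and no point of $\partial S$ is fixed by $G$.
\item[({\bf F}$_4$)] The limit set of an unbounded subgroup without loxodromic elements is a single point.
\end{enumerate}

The next lemma is also classical (compare \cite[Chapter 5]{GdlH}).

\begin{lem}\label{Lem:chain}
Let $C\ge0$, and let $f_1,\ldots,f_n\in G$ satisfy $(f_i^{-1},f_{i+1})\le C$ for $i<n$ and $|f_i|>2C+2\delta$ for all $i$. Then $|f_1\cdots f_n|\ge\sum_i(|f_i|-2C-2\delta)$.
\end{lem}

\begin{proof}
Put $x_0=o$ and $x_i=f_1\cdots f_io$. It suffices to show that $(o,x_{i+1})_{x_i}\le C+\delta$ for $0\le i<n$. This is clear for $i=0$. If it holds for $i-1$, then
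$(x_{i-1},o)_{x_i}=|f_i|-(o,x_i)_{x_{i-1}}>C+\delta$.
Since $(x_{i-1},x_{i+1})_{x_i}\le C$, condition ({\bf H}$_2$) gives it for $i$.
\end{proof}

\paragraph{3.2. From two directions to infinitely many.}
For $f\in G$, an \emph{$f$-segment} is a subsegment of a geodesic from $co$ to $cf^ko$, where $c\in G$ and $k\in\NN$.

\begin{prop}\label{Prop:Dir}
Suppose that loxodromic elements $g,h\in G$ do not overlap. Then there are loxodromic elements $g_1,g_2,\ldots$ and constants $M,N_1,N_2,\ldots$ such that:
\begin{enumerate}
\item[(a)] for all $i$, every $g_i$-segment lies in $(Go)^{+M}$;
\item[(b)] for all $i<j$, a $g_i$-segment contained in the $2\delta$-neighborhood of a $g_j$-segment has length at most $N_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Inverting $h$ if necessary, we may assume that $g^-\ne h^+$ and $h^-\ne g^+$. By ({\bf F}$_2$), there is $C$ such that $(x^{-k},y^k)\le C$ for all $x,y\in\{g,h\}$ and $k\in\NN$. Take $a=g^k$ and $b=h^k$ with $|a|,|b|\ge 2C+2\delta+1$, and put $\lambda=\max\{|a|,|b|\}$.

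The \emph{trace} of a positive word $w=f_1\cdots f_n$ in $a,b$ is the sequence of points $x_i=f_1\cdots f_io$, $0\le i\le n$. By Lemma \ref{Lem:chain},
\begin{equation}\label{Eq:trace}
|i-j|\le \d(x_i,x_j)\le\lambda|i-j|.
\end{equation}
By ({\bf F}$_1$), the trace is at Hausdorff distance at most $M$ from every segment $[o,wo]$, where $M$ does not depend on $w$.

Let $D=2M+2\delta$ and $B=\{c\in G : |c|\le 2D\}$. As $g$ and $h$ do not overlap, there is $n_1\in\NN$ such that
\begin{equation}\label{Eq:no}
a^n\notin B\la b\ra B\quad\text{and}\quad b^n\notin B\la a\ra B\qquad\text{for all } n\ge n_1 .
\end{equation}
Choose $n_1<n_2<\cdots$ so that the elements
$$
g_i=a^{n_i}b^{n_i}
$$
satisfy $n_{i+1}\ge 2|g_i|+2D$. They are loxodromic by \eqref{Eq:trace}, and (a) holds by the choice of $M$. We prove (b) with $N_i=4\rho_i$, where $\rho_i=2n_i\lambda+M$. Suppose that $i<j$ and that a $g_i$-segment $p$ of length greater than $4\rho_i$ lies within $2\delta$ of a $g_j$-segment.

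First we find three consecutive points of a $\la g_i\ra$-orbit near $p$. After a translation, $p\subseteq[o,g_i^lo]$ for some $l$. The midpoint of $p$ is within $\rho_i$ of some $g_i^mo$, and $0<m<l$ because $p$ is long. Each of $g_i^{m-1}o$, $g_i^mo$, $g_i^{m+1}o$ is within $M$ of a point of $[o,g_i^lo]$. That point is within $M+|g_i|+\rho_i\le2\rho_i$ of the midpoint, so it belongs to $p$. Translating again, we may assume that $o,\ g_io,\ g_i^2o\in p^{+M}$.

These three points are then within $D$ of points $y_0,y_1,y_2$ on a translate of the trace of a power of $g_j$. The mutual distances of $y_0,y_1,y_2$ are at most $2|g_i|+2D\le n_j$. By \eqref{Eq:trace}, they lie on the part of the trace given by a subword of length at most $n_j$, and such a subword changes letter at most once. Therefore two of them, say $y_s$ and $y_t$ with $s<t$, are joined by a power of a single letter.

Suppose that this letter is $a$. Then $[y_s,y_t]\subseteq(u\la a\ra o)^{+M}$ for some $u\in G$. By thinness of quadrilaterals, $[g_i^so,g_i^to]\subseteq (u\la a\ra o)^{+(D+2\delta+M)}$. Hence the $g_i^s$-translate of the trace of $g_i^{t-s}$ lies within $2D$ of $u\la a\ra o$. It contains two points of the form $vo$ and $vb^{n_i}o$, so $b^{n_i}\in B\la a\ra B$. This contradicts \eqref{Eq:no}. If the letter is $b$, the same argument gives $a^{n_i}\in B\la b\ra B$, again a contradiction.
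\end{proof}

\section{Compressing group actions}\label{Sec:Comp}

\paragraph{4.1. Coning off segments.}
We use Bowditch's form of the criterion of Masur and Schleimer \cite{MS}. Applying such a criterion to a graph with added edges is familiar from \cite{KR}.

\begin{thm}[{\cite[Proposition 3.1]{Bow}}]\label{Thm:Bow}
Let $R$ be a connected graph and let $k\ge 0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing them, so that:
\begin{enumerate}
\item[(1)] $\mathcal L(x,y)$ lies in the $k$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all vertices $x,y,z$;
\item[(2)] $\mathcal L(x,y)$ has diameter at most $k$ in $R$ whenever $\d_R(x,y)\le1$.
\end{enumerate}
Then $R$ is hyperbolic, and the Hausdorff distance between $\mathcal L(x,y)$ and a geodesic of $R$ from $x$ to $y$ is uniformly bounded.
\end{thm}

Let $G\act S$ be of general type and fix $A\in\NN$. Let $\E_0$ consist of all segments in $S$ that have length at most $1$ or are disjoint from $(Go)^{+A}$. Consider any $G$-invariant family of segments $\E\supseteq\E_0$ that is closed under taking subsegments. Let $R$ be the graph with vertex set $S$ in which two distinct points are adjacent if they are the ends of a member of $\E$. Then $G$ acts on $R$, and $\d_R(x,y)\le\lceil\d(x,y)\rceil$ for all $x,y\in S$. Write $\tau_R$ for translation length on $R$, and put
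$$
X=\{g\in G : \d_R(o,go)\le 2A+7\}.
$$

\begin{prop}\label{Prop:Cone}
\begin{enumerate}
\item[(a)] The set $X$ generates $G$, and $g\mapsto go$ is a quasi-isometry from $G$, with the word metric of $X$, to $R$.
\item[(b)] If $\tau_R\not\equiv0$, then $X\in Hyp_{gt}(G)$.
\item[(c)] Let $g\in G$ and $N\ge0$. If every $g$-segment contained in the $2\delta$-neighborhood of a member of $\E$ has length at most $N$, then $\tau_R(g)\ge\tau(g)/(N+\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given $x\in S$, let $y$ be the first point of $[x,o]$ with $\d(y,Go)\le A+1$. Then $[x,y]\in\E_0$, so $\d_R(x,Go)\le A+3$. Replacing the vertices of a path in $R$ by nearby orbit points, as in the \v Svarc--Milnor lemma, we get $|g|_X\le\d_R(o,go)+1$. The inequality $\d_R(o,go)\le(2A+7)|g|_X$ is obvious.

(b) For each $x,y\in S$, choose a segment $[x,y]$ and let $\mathcal L(x,y)$ be the subgraph of $R$ spanned by its points. It is connected. Condition (1) of Theorem \ref{Thm:Bow} follows from thinness of triangles in $S$. If $x,y$ are the ends of $q\in\E$, then $[x,y]\subseteq q^{+\delta}$, and every point of $q$ is equal or adjacent to $x$. This gives (2). So $R$ is hyperbolic.

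Let $\tau_R(g)>0$. Then $g$ is loxodromic on $S$, and by ({\bf F}$_3$) it is independent on $S$ of a conjugate $h$. Note that $\tau_R(h)=\tau_R(g)>0$. By ({\bf F}$_2$), the segments $[g^mo,h^no]$, $m,n\in\ZZ$, pass uniformly close to $o$. By Theorem \ref{Thm:Bow}, so do the geodesics of $R$ with the same ends. Hence $g$ and $h$ are independent on $R$, and (a) gives $X\in Hyp_{gt}(G)$.

(c) Fix $k\in\NN$ and a segment $p=[o,g^ko]$, and put $\beta(x)=(x,g^ko)_o$. We claim that
\begin{equation}\label{Eq:beta}
\beta(y)-\beta(x)\le N+\delta\qquad\text{for every } q=[x,y]\in\E .
\end{equation}
We may assume that $\beta(y)>\beta(x)+\delta$. Then $(x,y)_o\le\beta(x)+\delta$ by ({\bf H}$_2$). Let $\beta(x)+\delta\le t\le\beta(y)$, and apply ({\bf H}$_1$) twice. Since $t\le\beta(y)$, the point of $p$ at distance $t$ from $o$ is within $\delta$ of the corresponding point of $[o,y]$. Since $t\ge(x,y)_o$, the latter point is within $\delta$ of $q$. Thus $q^{+2\delta}$ contains a $g$-segment of length $\beta(y)-\beta(x)-\delta$, which proves \eqref{Eq:beta}.

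Summing \eqref{Eq:beta} along a geodesic of $R$ from $o$ to $g^ko$ yields $|g^k|\le(N+\delta)\,\d_R(o,g^ko)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

The case $\E=\E_0$ is Sisto's construction \cite[Appendix]{BFGS}.

\begin{cor}[Sisto]\label{Cor:Sisto}
For every $\ell\in HypPL_{gt}(G)$ there is $X\in Hyp_{gt}(G)$ with $|\cdot|_X\preccurlyeq\ell$.
\end{cor}

\begin{proof}
Let $\ell$ come from $G\act S$, and take $g$ with $\tau(g)\ge1$. By ({\bf F}$_1$), all $g$-segments lie in some $(Go)^{+M}$. Take $A\ge M+2\delta$ and $\E=\E_0$. A member of $\E$ that comes within $2\delta$ of a $g$-segment meets $(Go)^{+A}$, so it has length at most $1$. Now apply Proposition \ref{Prop:Cone}, with $N=1+4\delta$ in part (c).
\end{proof}

\paragraph{4.2. Embedding $Q_{K_\sigma}$.}
We now compress each direction from Proposition \ref{Prop:Dir} by its own factor.

\begin{proof}[Proof of Theorem \ref{Thm:Dich}(b)]
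Take a general type action $G\act S$ with two loxodromic elements that do not overlap. Let $g_i$, $M$, $N_i$ be given by Proposition \ref{Prop:Dir}. Fix an integer $A\ge M+2\delta$ and numbers $L_i\ge\max\{N_i,5\delta\}$ with $L_{i+1}\ge2^iL_i$. For $r\in\Pi$, put
$$
t_i(r)=2^{\,i-r(i)}L_i\in[L_i,L_{i+1}].
$$
Let $\E_r$ consist of $\E_0$ and, for each $i$, all $g_i$-segments of length at most $t_i(r)$. Write $\d_r$, $\tau_r$, $X_r$ for the resulting metric, translation length and generating set. We claim that
\begin{equation}\label{Eq:tau}
\frac{\tau(g_i)}{2\,t_i(r)}\le\tau_r(g_i)\le\frac{\tau(g_i)}{t_i(r)}\qquad\text{for all } i\in\NN,\ r\in\Pi .
\end{equation}
The upper bound follows by cutting $[o,g_i^ko]$ into $\lceil |g_i^k|/t_i(r)\rceil$ equal pieces. For the lower bound, let a $g_i$-segment $p$ lie within $2\delta$ of $q\in\E_r$. Then $q$ meets $(Go)^{+A}$. If $q$ is a $g_j$-segment with $j>i$, then $p$ has length at most $N_i\le t_i(r)$. In all other cases $q$ has length at most $t_i(r)$, so $p$ has length at most $t_i(r)+4\delta$. Since $5\delta\le t_i(r)$, Proposition \ref{Prop:Cone}(c) completes the proof of \eqref{Eq:tau}. In particular, $X_r\in Hyp_{gt}(G)$ by Proposition \ref{Prop:Cone}(b).

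Suppose that $r(i)-s(i)\le k$ for all $i$, where $k\in\NN$. Then $t_i(s)\le2^kt_i(r)$, so each member of $\E_s$ can be cut into $2^k$ members of $\E_r$. Hence $\d_r\le2^k\d_s$ on $S$, and $X_r\preccurlyeq X_s$ by Proposition \ref{Prop:Cone}(a). Conversely, if $X_r\preccurlyeq X_s$, then $\tau_r\le C\tau_s$ for some $C$. By \eqref{Eq:tau},
$$
2^{\,r(i)-s(i)}=t_i(s)/t_i(r)\le 2C\qquad\text{for all } i,
$$
so $r\,Q_{K_\sigma}\,s$.

Finally, the relation $g\in X_r$ is witnessed by finitely many segments, each of which remains in $\E_r$ as long as one suitable coordinate of $r$ is unchanged. So $\{r: g\in X_r\}$ is open for each $g$, and $r\mapsto X_r$ is Borel.
\end{proof}

\section{Groups with the overlap property}\label{Sec:Over}

\paragraph{5.1. Translation lengths.}
The two lemmas below correspond to \cite[Proposition 6.3 and Lemma 6.8]{OO}. The first uses a device of Abels, Margulis and Soifer \cite{AMS}; see \cite{DGLM,ABO} for its use in hyperbolic spaces.

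\begin{lem}\label{Lem:AMS}
Let $\ell\in HypPL_{gt}(G)$ and let $\ell'$ be any pseudo-length on $G$. If $\tau_\ell\le K\tau_{\ell'}$ for some $K>0$, then $\ell\preccurlyeq\ell'$.
\end{lem}

\begin{proof}
Let $\ell=|\cdot|$ come from $G\act S$, and let $a,b$ be independent loxodromic elements. By ({\bf F}$_2$), the Gromov products of distinct elements of $F=\{a^{\pm k},b^{\pm k}\}$ are bounded by a constant $C$ independent of $k$. Fix $k$ so that $|f|>4C+8\delta$ for all four $f\in F$.

Let $|g|>2C+4\delta$. By ({\bf H}$_2$), at most one $f\in F$ has $(g^{-1},f)>C+\delta$, and at most one has $(f^{-1},g)>C+\delta$. For any other $f\in F$, Lemma \ref{Lem:chain} applies to $g,f,g,f,\ldots$ with the constant $C+\delta$ and gives $|(gf)^n|\ge n|g|$. Hence
$$
\ell(g)\le\tau_\ell(gf)\le K\ell'(gf)\le K\ell'(g)+K\max_{F}\ell' ,
$$
and $\ell\preccurlyeq\ell'$ follows.
\end{proof}

\begin{lem}\label{Lem:ratio}
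Let $\ell$ come from an action on a hyperbolic space in which any two loxodromic elements overlap. If a pseudo-length $\ell'$ satisfies $\ell'\preccurlyeq\ell$, then $\tau_{\ell'}=c\,\tau_\ell$ for some $c\ge0$.
\end{lem}

\begin{proof}
Since $\tau_{\ell'}$ vanishes wherever $\tau_\ell$ does, it suffices to compare two loxodromic elements $g$ and $h$. Let $(m,n)$ run through infinitely many pairs with $g^m\in Bh^nB$, where $B$ is bounded. Both $\ell$ and $\ell'$ are bounded on $B$, so the differences $\ell(g^m)-\ell(h^n)$ and $\ell'(g^m)-\ell'(h^n)$ are bounded. In particular, both $|m|$ and $|n|$ tend to infinity, and
\[
\frac{\tau_{\ell'}(g)}{\tau_\ell(g)}=\lim\frac{\ell'(g^m)}{\ell(g^m)}=\lim\frac{\ell'(h^n)}{\ell(h^n)}=\frac{\tau_{\ell'}(h)}{\tau_\ell(h)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Dich}(a)]
If $\ell'\preccurlyeq\ell$, then $\tau_{\ell'}=c\,\tau_\ell$ by Lemma \ref{Lem:ratio}, and $c>0$ because $\tau_{\ell'}\not\equiv0$. In turn, such a proportionality gives $\ell'\sim\ell$ by Lemma \ref{Lem:AMS}. The last assertion now follows from Corollary \ref{Cor:Sisto}.
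\end{proof}

\paragraph{5.2. Examples.}
An automorphism of the tree $T$ is determined by the image of one oriented edge and the set of vertices where it reverses the cyclic orders, and these data can be prescribed arbitrarily. Hence $I$ is countable, and every automorphism of $T$ agrees with an element of $I$ on any given ball. In particular, $I$ is transitive on ordered pairs of vertices at any given distance. So $I\act T$ is cobounded and fixes no end, and it is therefore of general type.

Fix a vertex $v$, let $H$ be its stabilizer in $I$, and put $\ell_T(g)=\d_T(v,gv)$. The elements of $H$ whose reversals all occur in a given ball about $v$ form a finite group. Thus $H$ is a torsion group. The next lemma is a version of the example in \cite[Theorem 4.28]{ABO}.

\begin{lem}\label{Lem:I}
For every $\ell\in HypPL_{gt}(I)$, there is $c>0$ such that $\tau_\ell=c\,\tau_{\ell_T}$.
\end{lem}

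\begin{proof}
Let $\ell$ come from $I\act S$. If $H$ were unbounded, its limit set would be a single point $\xi$ by ({\bf F}$_4$). For $g\in I$, the group $H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$, so these groups have the same limit set. Then $I$ fixes $\xi$, contrary to ({\bf F}$_3$). So $\ell$ is bounded on $H$, and hence on $\{g:\ell_T(g)\le1\}$, which is a union of four cosets of $H$. Every $g\in I$ is a product of at most $\ell_T(g)+1$ elements of this set. Therefore $\ell\preccurlyeq\ell_T$.

By Lemma \ref{Lem:ratio}, it remains to see that any two elements $g,h\in I$ that are loxodromic on $T$ overlap there. After conjugating them, we may assume that both axes contain $v$. Let $m,n$ be the translation lengths of $g,h$. Then $g^{kn}$ and $h^{km}$ move $v$ by the same distance, so $g^{kn}\in Hh^{km}H$ for all $k$.
\end{proof}

The passage from $I$ to locally constant functions extends the use of direct sums in \cite{ABO,OO}. The additional point is that a general type action selects an ultrafilter of clopen sets.

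\begin{proof}[Proof of Theorem \ref{Thm:Ex}]
The group $G$ is countable, since $Z$ is compact and has countably many clopen subsets. For $z\in Z$, the function $\ell_z(f)=\ell_T(f(z))$ belongs to $HypPL_{gt}(G)$. If $y\ne z$, then $\ell_z$ is unbounded on the subgroup $\{f:f(y)=1\}$, where $\ell_y$ vanishes. So the $\ell_z$ are pairwise incomparable. We show that every $\ell\in HypPL_{gt}(G)$ is equivalent to one of them. This will finish the proof, because case (b) of Theorem \ref{Thm:Dich} produces comparable inequivalent pairs.

Let $\ell$ come from $G\act S$. For a clopen set $U\subseteq Z$, let $G_U$ be the normal subgroup of functions equal to $1$ outside $U$. Call $U$ \emph{active} if $G_U$ contains a loxodromic element. Then $Z$ is active, and the following hold.
\begin{itemize}
\item If an active set is split into two clopen parts, one of them is active. Indeed, $\tau(ff')\le\tau(f)+\tau(f')$ when $f$ and $f'$ commute.
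\item Disjoint clopen sets $U,V$ cannot both be active. Otherwise $G_U$ contains two independent loxodromic elements by ({\bf F}$_3$), and a loxodromic element of $G_V$ commutes with both, contrary to ({\bf F}$_2$).
\end{itemize}
Splitting $Z$ by one coordinate after another, we obtain nested active sets shrinking to a point $z\in Z$. A clopen set that does not contain $z$ is disjoint from one of them, so it is not active.

Identify $I$ with the group of constant functions. Given $f\in G$, let $V=\{y:f(y)\ne f(z)\}$, and let $f_0$ be equal to $1$ on $V$ and to $f(z)$ elsewhere. Each of $f$ and the constant function $f(z)$ is the product of $f_0$ and an element of $G_V$. That element commutes with $f_0$ and has zero translation length. Hence
$$
\tau(f)=\tau(f_0)=\tau(f(z)).
$$
If this number is positive, the three elements have the same fixed points by ({\bf F}$_2$). Applying this to two independent loxodromic elements of $G$, we see that $I\act S$ is of general type. Lemma \ref{Lem:I} now gives $\tau_\ell=c\,\tau_{\ell_z}$ with $c>0$, and $\ell\sim\ell_z$ by Lemma \ref{Lem:AMS}.
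\end{proof}

\section{Proof of the main theorem}\label{Sec:Main}

\paragraph{6.1. Definability.}
It remains to check that our objects are Borel. The use of injective hulls for this purpose is taken from \cite[Proposition 7.3]{OO}.

\begin{lem}\label{Lem:Borel}
The sets $HypPL_{gt}(G)$ and $Hyp_{gt}(G)$ are Borel, and so are the maps $\ell\mapsto\tau_\ell$ and $X\mapsto|\cdot|_X$.
\end{lem}

\begin{proof}
Pseudo-lengths form a closed subset of $\RR^G$, on which $\ell\mapsto\tau_\ell$ is a pointwise limit of continuous maps. For fixed $g$ and $n$, the set of $X\in2^G$ such that $g$ is a product of at most $n$ elements of $X^{\pm1}$ is open. So the generating sets form a Borel set, on which $X\mapsto|\cdot|_X$ is Borel.

We claim that a pseudo-length $\ell$ belongs to $HypPL_{gt}(G)$ if and only if the pseudo-metric $\ell(g^{-1}h)$ on $G$ satisfies these two Borel conditions:
\begin{enumerate}
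\item[(i)] ({\bf H}$_2$) holds for some $\delta\in\NN$;
\item[(ii)] there are $g,h\in G$ with $\tau_\ell(g),\tau_\ell(h)>0$ and $\sup_{m,n\in\ZZ}(g^m,h^n)_1<\infty$.
\end{enumerate}
Necessity is clear. For sufficiency, recall that a metric space satisfying ({\bf H}$_2$) embeds isometrically in a hyperbolic geodesic space, its injective hull, to which every isometric action extends \cite[Proposition 1.3 and Section 3]{Lan}. Apply this to the metric quotient of $G$. The resulting action is of general type by (ii) and ({\bf F}$_2$).

A Cayley graph is hyperbolic exactly when its vertex set satisfies (i). Hence $Hyp_{gt}(G)$ is the preimage of $HypPL_{gt}(G)$ under $X\mapsto|\cdot|_X$, and it is Borel too.
\end{proof}

\paragraph{6.2. The complexity of $\sim$.}
We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $E$ and $E'$ denote the relation $\sim$ on $Hyp_{gt}(G)$ and on $HypPL_{gt}(G)$, respectively. The map $X\mapsto|\cdot|_X$ is a Borel reduction of $E$ to $E'$.

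Suppose that $G$ has the overlap property. Enumerate $G$, and let $g_\ell$ be the first element with $\tau_\ell(g_\ell)>0$. By Theorem \ref{Thm:Dich}(a), the Borel map $\ell\mapsto\tau_\ell/\tau_\ell(g_\ell)$ reduces $E'$ to equality on $\RR^G$. So $E$ and $E'$ are smooth. By the last assertion of Theorem \ref{Thm:Dich}(a), they have the same number of classes. By Theorem \ref{Thm:DST}(a), both are Borel bi-reducible with the same relation $=_n$, $=_\NN$, or $=_\RR$.

Suppose that $G$ does not have the overlap property. Then $E_{K_\sigma}$ reduces to $E$ by Theorem \ref{Thm:Dich}(b). On the other hand, $E'$ is a restriction of the equivalence relation
$$
\bigcup_{n\in\NN}\{(u,v): u\le nv+n\ \text{ and }\ v\le nu+n\}
$$
on the compact metrizable space $[0,\infty]^G$. This is a countable union of compact sets, so $E'$ reduces to $E_{K_\sigma}$ by Theorem \ref{Thm:DST}(b). Thus $E$, $E'$ and $E_{K_\sigma}$ are Borel bi-reducible. By Theorem \ref{Thm:DST}(c), they are not classifiable by countable structures.

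Finally, the free group of Example \ref{Ex:F2} realizes $E_{K_\sigma}$. The groups of Theorem \ref{Thm:Ex} realize $=_n$, $=_\NN$ and $=_\RR$ when $Z$ is, respectively, an $n$-point set, a countably infinite closed set, and the whole Cantor set.
\end{proof}

\end{document}
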